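# When independence of two stationary processes can be tested: almost surely, sequentially, and on every countable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an anytime-valid p-value for the independence of two processes. Its validity requires only that one process be stationary. It tends to zero almost surely under every jointly ergodic law, except possibly those for which the processes are conditionally independent given a Kronecker factor. We show that this exception is exactly the boundary of local testability. This gives an almost surely consistent test with no mixing rates, and the test allows shared periodicities. Previously, only consistency in probability was known, and only for time series with no shared eigenvalue. Our results hold for random fields on any countably infinite group. Finally, independence is consistently testable over *all* ergodic fields if and only if the group has property (T) or is minimally almost periodic.

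## 1. The problem and previous results

We observe one growing sample of a jointly stationary ergodic pair $(X,Y)$. Can we decide whether the two entire processes are independent? A test is *weakly consistent* if its error probability tends to zero under each law. It is *strongly consistent* if it almost surely errs only finitely often. For time series, the following is known.

- **Validity.** Harris [1] and Yuan and Shou [2] proved that time-shift tests control false positives at a fixed sample size under stationarity alone. Liang, Dyson, Barber and Holz [3] proved guarantees of this kind for coincidence detection.
- **Impossibility.** Ryabko [4] showed that no level-$\alpha$ test detects every dependent ergodic law. Yao [6] showed that no weakly consistent test exists on the full ergodic class, answering a question in [4, 5].
- **The best positive result.** Yao and Zhou [8] constructed a weakly consistent test, of level $\alpha$ at each fixed sample size, for pairs with no shared nontrivial eigenvalue. They also proved impossibility against the class of all pairs whose shared eigenvalues form a prescribed cyclic group with irrational frequency.

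These results leave three questions.

1. Is strong consistency, the notion in Ryabko's problem, attainable without mixing rates? Can the test be monitored continuously? Weak testability does not imply strong testability for ergodic hypotheses [7].
2. Shared eigenvalues are common: two seasonal series have them. Exactly which dependence can be detected in their presence?
3. What happens for random fields?

We answer all three.

## 2. Results

### Setting

Let $G$ be a countably infinite group. Let $\mathcal X,\mathcal Y$ be standard Borel spaces with at least two points each. The fields $X,Y$ take values in $\mathcal X^G,\mathcal Y^G$, and $G$ acts by $(\gamma x)(h)=x(h\gamma)$. *Stationary* means that the law is $G$-invariant.

Fix finite windows $W_N\uparrow G$. For $G=\mathbb Z$ we also allow $W_N=\{1,\dots,N\}$. A *test* is a sequence of measurable functions $\varphi_N\in[0,1]$ of the data in $W_N$, where 1 means "dependent". We write $\lambda(F)=\int F\,d\lambda$ and $(f\otimes g)(x,y)=f(x)g(y)$. Functions are real-valued.

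Let $\mu$ be ergodic. The closed span of the finite-dimensional invariant subspaces of $L^2(\mu)$ equals $L^2(\mathcal K_\mu)$ for an invariant $\sigma$-field $\mathcal K_\mu$, the *Kronecker factor* (see [9]). Put $\Pi_\mu=\mathbb E_\mu[\,\cdot\mid\mathcal K_\mu]$. For $G=\mathbb Z$, this factor is generated by the eigenfunctions, so it records the phases of all persistent oscillations. It is trivial exactly when $\mu$ is weakly mixing.

**Definition.** An ergodic joint law $\lambda$ with marginals $\mu,\nu$ is *phase-locked* if
$$\lambda\big((f-\Pi_\mu f)\otimes g\big)=0\quad\text{for all bounded measurable }f,g.\tag{1}$$

Replacing $f$ by its product with a bounded $\mathcal K_\mu$-measurable function shows that (1) is equivalent to conditional independence of $X$ and $Y$ given $\mathcal K_\mu$. The condition is symmetric in $X$ and $Y$ (Section 5).

Let $\mathcal E$ be the set of ergodic joint laws, $\mathcal I\subset\mathcal E$ the independent ones, and $\mathcal L\supset\mathcal I$ the phase-locked ones. Put $\mathcal D=\mathcal E\setminus\mathcal L$.

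### Statements

**Theorem 1 (a universal sequential test).** There are statistics $1\ge p_1\ge p_2\ge\cdots$, with $p_N$ depending only on the data in $W_N$, that have the following properties.

(a) If $Y$ is stationary and $X$ is any field independent of $Y$, then $\mathbb P(\inf_Np_N\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$.

(b) Under every $\lambda\in\mathcal D$, $p_N\to0$ almost surely.

(c) For every $\alpha\in(0,1)$ there is a $\{0,1\}$-valued test $\varphi_N\le\mathbf 1\{p_N\le\alpha\}$ such that $\varphi_N\to0$ almost surely under every $\lambda\in\mathcal I$, and $\varphi_N\to1$ almost surely under every $\lambda\in\mathcal D$.

Let $J(\mu,\nu)$ be the set of stationary joint laws with marginals $\mu,\nu$. Give it the topology generated by the maps $\lambda\mapsto\lambda(f\otimes g)$, with $f,g$ bounded and measurable.

Call $\lambda\in\mathcal E\cap J(\mu,\nu)$ *locally detectable* if it has a neighbourhood $U\subset J(\mu,\nu)$ with this property: for every $\alpha>0$, some test satisfies
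$$\sup_N(\mu\otimes\nu)(\varphi_N)\le\alpha,\qquad \lambda'(\varphi_N)\to1\quad\text{for all }\lambda'\in U\cap\mathcal E .$$
The test may depend on $\mu$, $\nu$ and $U$.

**Theorem 2 (the exact boundary).** An ergodic law is locally detectable if and only if it belongs to $\mathcal D$. Moreover, if $\mu\otimes\nu$ is ergodic, every dependent ergodic law in $J(\mu,\nu)$ belongs to $\mathcal D$.

Thus one test detects everything that is locally detectable with known marginals.

For $G=\mathbb Z$, the product of two ergodic laws is ergodic exactly when they share no nontrivial eigenvalue. So Theorem 1 covers the whole class of [8], with almost sure consistency and time-uniform error control. It also goes beyond that class. For example, let $X_t=(S_t,\xi_t)$ and $Y_t=(S_t,\eta_t)$. Here $S$ is a common periodic sequence with uniform phase, and the pairs $(\xi_t,\eta_t)$ are i.i.d. and independent of $S$. This law is in $\mathcal D$ exactly when $\xi_0$ and $\eta_0$ are dependent.

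A group is *minimally almost periodic* if all its finite-dimensional unitary representations are trivial. It has *property (T)* if there are a finite $Q\subset G$ and $\kappa>0$ such that $\max_{\gamma\in Q}\|\pi(\gamma)v-v\|\ge\kappa\|v\|$ for all $v$, in every unitary representation $\pi$ without nonzero invariant vectors.

**Theorem 3 (Ryabko's question on every group).** The following are equivalent.

(i) Some test of $\mathcal I$ against $\mathcal E\setminus\mathcal I$ is weakly consistent.

(ii) For some $\alpha<1$, some test has level $\alpha$ on $\mathcal I$ at every $N$ and power tending to one on $\mathcal E\setminus\mathcal I$.

(iii) For every $\alpha\in(0,1)$, some $\{0,1\}$-valued test of $\mathcal I$ against $\mathcal E\setminus\mathcal I$ is strongly consistent and satisfies $\lambda(\exists N:\varphi_N=1)\le\alpha$ for all $\lambda\in\mathcal I$.

(iv) $G$ has property (T) or is minimally almost periodic.

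So the answer is negative for $\mathbb Z^d$ and for free groups. It is positive for $SL_3(\mathbb Z)$ and for the finitary alternating group. The case $G=\mathbb Z$ is due to [4, 6, 8].

**Theorem 4 (optimal rate).** Let $G=\mathbb Z$ and $W_N=\{1,\dots,N\}$.

(a) If $\lambda$ is ergodic and dependent, and $X$ has summable strong-mixing coefficients, then the p-value of Theorem 1 satisfies $p_N=O_{\mathbb P}(1/N)$.

(b) Let $\tilde p_N$ be any p-value valid for all independent stationary pairs. Whenever the pairs $(X_t,Y_t)$ are i.i.d., $\mathbb P(\tilde p_N\le\alpha)\le N\alpha$.

We make no attempt to optimize constants.

### The idea

The principle behind [1–3] is that, under independence, shifting a stationary stream does not change the joint law. Shifted alignments can therefore calibrate the observed one, with no mixing assumption. Those papers rank the observed statistic among its shifts, and this rank depends on both streams.

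We instead bound the average over shifts by a quantity computed **from $X$ alone** (Lemma 3). Then $X$ can decide when to look at $Y$, at no cost for optional stopping. We look only at moments whose error probabilities are summable, however slowly those moments arrive. A low-rank projection absorbs the unknown periodicities. The bound has no boundary term, so amenability is not needed.

The adaptive threshold in Theorem 1(c) and the Baire argument in Section 6 follow [8]. Averaging over a relative phase, used in Section 5, appears for circle rotations in [4, 8].

## 3. Two standard lemmas

All actions below preserve a probability measure on a standard Borel space.

**Lemma 1.** There are finitely supported probability vectors $w_n$ on $G$ such that, for every action and every bounded $F$,
$$A_nF:=\sum_\gamma w_n(\gamma)\,F\circ\gamma\longrightarrow \mathbb E[F\mid\text{invariant sets}]\quad\text{a.s.}$$
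If the action is ergodic, then also $A_nA_mF\to\mathbb EF$ almost surely as $\min(m,n)\to\infty$.

*Proof.* For $G=\mathbb Z$, take $w_n$ uniform on $\{0,\dots,n-1\}$ and use Birkhoff's theorem.

In general, fix a fully supported probability vector $q$ and let $PF=\sum_\gamma q(\gamma)F\circ\gamma$. This is a positive contraction of $L^1$ and $L^\infty$. By the Hopf–Dunford–Schwartz theorem and the mean ergodic theorem [10], $n^{-1}\sum_{k<n}P^kF$ converges almost surely to the orthogonal projection of $F$ onto the $P$-fixed vectors. By strict convexity of $L^2$, these are the $G$-invariant vectors. Take $w_n$ finitely supported and within $1/n$ of $n^{-1}\sum_{k<n}q^{*k}$ in $\ell^1$.

For the last claim, put $D_k=\sup_{m\ge k}|A_mF-\mathbb EF|$. Then
$$\sup_{m\ge k}|A_nA_mF-\mathbb EF|\le A_nD_k\longrightarrow\mathbb ED_k\quad\text{a.s. as }n\to\infty,$$
and $\mathbb ED_k\to0$ by bounded convergence. ∎

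**Lemma 2.** Let $\mu,\nu$ be ergodic and $f,g$ bounded, with $\Pi_\mu f=0$. Then $A_n(f\otimes g)\to0$ almost surely and in $L^2$ under $\mu\otimes\nu$.

*Proof.* An invariant $H\in L^2(\mu\otimes\nu)$ is the kernel of a compact operator $T:L^2(\nu)\to L^2(\mu)$ that commutes with $G$. The closure of its range is spanned by the eigenspaces of $TT^*$ with nonzero eigenvalue. These are finite-dimensional and invariant. Hence $\langle f\otimes g,H\rangle=\langle f,Tg\rangle=0$. Now apply Lemma 1 and bounded convergence. ∎

## 4. The test: proof of Theorem 1

### 4.1 A shift inequality

Fix measurable functions $f,g$ with values in $[-1,1]$, each depending on finitely many coordinates. Let $V_m$ be the space of functions on $\operatorname{supp}w_m$, with inner product $\langle a,b\rangle=\sum_hw_m(h)a(h)b(h)$. Define the shifted blocks
$$a_\gamma=\big(f(h\gamma X)\big)_h\in V_m,\qquad b_\gamma=\big(g(h\gamma Y)\big)_h\in V_m .$$
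Both have norm at most 1. Writing $aa^*$ for the operator $v\mapsto\langle a,v\rangle a$, put
$$C_{m,n}=\sum_\gamma w_n(\gamma)\langle a_\gamma,b_\gamma\rangle=A_nA_m(f\otimes g),\qquad M_{m,n}=\sum_\gamma w_n(\gamma)\,a_\gamma a_\gamma^* .$$
The operator $M_{m,n}$ is positive semidefinite, has trace at most 1, and depends only on $X$. For time series it is the lag matrix of singular spectrum analysis.

For positive semidefinite $M$, let $\tau_r(M)$ be the sum of its $r$ largest eigenvalues, padded with zeros if necessary. By Ky Fan's principle,
$$\tau_r(M)=\max\{\operatorname{tr}(PM):P\text{ an orthogonal projection of rank}\le r\}.$$
So $\tau_r$ is continuous and subadditive. Also $\tau_r(M)\le\operatorname{tr}M$ and $\tau_r(M)\le\sqrt r\,\|M\|_{\rm HS}$.

**Lemma 3.** Let $X=x$ be any deterministic configuration and let $Y$ be stationary. Then for all $m,n,r$,
$$\mathbb E\Big[\Big(|C_{m,n}|-\sqrt{\tau_r(M_{m,n})}\Big)_+^2\Big]\le\frac1{r+1}.$$

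*Proof.* Write $M=M_{m,n}$. Let $P$ project onto its top $r$ eigenvectors, with $P=I$ if $r\ge\dim V_m$. Put $P'=I-P$. Since $\operatorname{tr}M\le1$, we have $\|P'MP'\|_{\rm op}\le1/(r+1)$. Split
$$C_{m,n}=\sum_\gamma w_n(\gamma)\langle Pa_\gamma,b_\gamma\rangle+R,\qquad R=\sum_\gamma w_n(\gamma)\langle P'a_\gamma,b_\gamma\rangle .$$
By Cauchy–Schwarz, the first sum has absolute value at most
$$\Big(\sum_\gamma w_n(\gamma)\|Pa_\gamma\|^2\Big)^{1/2}=\sqrt{\tau_r(M)}.$$

The vectors $P'a_\gamma$ are deterministic. By stationarity, each $b_\gamma$ has the law of $b_e$. So after Jensen's inequality we may shift $Y$ separately in each term:
$$\mathbb ER^2\le\sum_\gamma w_n(\gamma)\,\mathbb E\langle P'a_\gamma,b_\gamma\rangle^2=\mathbb E\sum_\gamma w_n(\gamma)\langle P'a_\gamma,b_e\rangle^2=\mathbb E\langle b_e,P'MP'b_e\rangle\le\frac1{r+1}.\qquad∎$$

**Lemma 4.** If $X$ has ergodic law $\mu$, then almost surely, for every $r$,
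$$\limsup_{m\to\infty}\ \lim_{n\to\infty}\tau_r(M_{m,n})\le\|\Pi_\mu f\|_2^2 .$$

*Proof.* Apply Lemma 1 to each matrix entry. Almost surely, $M_{m,n}\to M_m:=\mathbb E[a_ea_e^*]$ for every $m$.

Write $f=f'+f''$ with $f'=\Pi_\mu f$. Every translate of $f'$ is orthogonal to every translate of $f''$. Hence $M_m=M_m'+M_m''$, where the two terms are defined from $f'$ and $f''$ as $M_m$ is from $f$. We have $\operatorname{tr}M_m'=\|f'\|_2^2$. By Lemma 2,
$$\|M_m''\|_{\rm HS}^2=\sum_{h,h'}w_m(h)w_m(h')\langle f''\circ h,f''\circ h'\rangle_{L^2(\mu)}^2=\|A_m(f''\otimes f'')\|_{L^2(\mu\otimes\mu)}^2\longrightarrow0 .$$
Finally, $\tau_r(M_m)\le\operatorname{tr}M_m'+\sqrt r\,\|M_m''\|_{\rm HS}$. ∎

### 4.2 Construction

Fix countable algebras generating the $\sigma$-fields of $\mathcal X$ and $\mathcal Y$. Let $\mathcal F_X,\mathcal F_Y$ consist of those rational linear combinations of the resulting cylinder indicators that take values in $[-1,1]$. These families are countable. Under any law, they are $L^2$-dense among the measurable $[-1,1]$-valued functions.

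List all triples $(f_i,g_i,\theta_i)$, $i\ge1$, in $\mathcal F_X\times\mathcal F_Y\times(\mathbb Q\cap(0,1])$. A superscript $i$ indicates use of $f_i,g_i$.

**Trial $(i,j)$**, for $i,j\ge1$, is defined as follows.

1. Set $r=\lceil2^{i+j}\theta_i^{-2}\rceil$.
2. Run through the pairs $(m,n)$ with $j\le m\le n$, ordered by $n$ and then by $m$. Stop at the first pair with
$$\tau_r(M^i_{m,n})\le\theta_i^2.\tag{2}$$
3. The trial *succeeds* if it stops and, at that pair, $|C^i_{m,n}|>2\theta_i$.

*Stage $s$* consists of all trials with $i,j\le s$, run through $n\le s$, together with the statistic
$$d_s=\sum_{i\le s}2^{-i}\,\big|A_s(f_i\otimes g_i)-(A_sf_i)(A_sg_i)\big| .$$
Each stage uses finitely many coordinates. Let $s(N)$ be the largest $s\le N$ such that stages $1,\dots,s$ use only $W_N$. If there is none, put $s(N)=0$, and set $d_0=0$. Then $s(N)\uparrow\infty$. Define
$$p_N=\min\Big(\{1\}\cup\{2^{1-j}:\text{some trial }(i,j)\text{ has succeeded by stage }s(N)\}\Big),$$
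$$\varphi_N=\mathbf 1\{p_N\le\min(\alpha,d_{s(N)})\}.$$

For the one-sided windows on $\mathbb Z$, list only functions of positive coordinates. Pad the list with zero functions so that $f_i,g_i$ use only coordinates $1,\dots,i$. Then $s(N)\ge\lfloor N/3\rfloor$. The proofs below still apply, because any pair $(f,g)$ can be translated jointly into the positive coordinates. Under a stationary $\lambda$, this changes none of the means, covariances or norms used.

### 4.3 Proof of (a)

Condition on $X=x$. The law of $Y$ is unchanged, and the pair at which a trial stops, if it stops, is now deterministic. By (2), Lemma 3 and Markov's inequality,
$$\mathbb P\big(\text{trial }(i,j)\text{ succeeds}\mid X=x\big)\le\frac1{(r+1)\theta_i^2}\le2^{-i-j}.$$
Let $j_0$ be the least integer with $2^{1-j_0}\le\alpha$. If $\inf_Np_N\le\alpha$, some trial with $j\ge j_0$ succeeds. This has probability at most $\sum_{i\ge1}\sum_{j\ge j_0}2^{-i-j}=2^{1-j_0}\le\alpha$.

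### 4.4 Proof of (b)

Since (1) fails, after rescaling there are $[-1,1]$-valued $f,g$ with $\Pi_\mu f=0$ and $c:=|\lambda(f\otimes g)|>0$. Approximate each within $c/8$ in $L^2$ by members of $\mathcal F_X,\mathcal F_Y$. Choose a rational $\theta\in(c/8,c/4)$. This gives an index $i$ with
$$\|\Pi_\mu f_i\|_2<\theta_i,\qquad|\lambda(f_i\otimes g_i)|>2\theta_i.\tag{3}$$

By Lemma 4 and the first inequality, almost surely trial $(i,j)$ stops for every $j$. It stops at a pair with $\min(m,n)\ge j$. By the second part of Lemma 1, the value of $C^i_{m,n}$ at that pair tends almost surely to $\lambda(f_i\otimes g_i)$ as $j\to\infty$. So the trial succeeds for all large $j$, and $p_N\to0$.

### 4.5 Proof of (c)

Under any $\lambda\in\mathcal E$, Lemma 1 and dominated convergence give
$$d_s\to d(\lambda):=\sum_i2^{-i}|\operatorname{Cov}_\lambda(f_i,g_i)|\quad\text{a.s.}$$
Cylinder sets determine the law, so $d(\lambda)=0$ exactly when $\lambda\in\mathcal I$.

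On $\mathcal I$, part (a) gives $\inf_Np_N>0$ almost surely, while $d_s\to0$. So eventually $\varphi_N=0$. On $\mathcal D$, we have $p_N\to0$ and $d(\lambda)>0$. So eventually $\varphi_N=1$. ∎

We record a consequence for later use.

**Lemma 5.** If $\mu,\nu$ are stationary and $\mu\otimes\nu=\int\lambda_z\,dz$ is a mixture of ergodic laws, then almost every $\lambda_z$ is phase-locked.

*Proof.* By (a), the event $\{p_N\to0\}$ is null for $\mu\otimes\nu$, hence for almost every $\lambda_z$. By (b), such a $\lambda_z$ is not in $\mathcal D$. ∎

## 5. The boundary: proof of Theorem 2

We use **Mackey's theorem** [11]. Suppose the $L^2$ space of an ergodic action is spanned by finite-dimensional invariant subspaces. Then the action is isomorphic to left translation on some $K/H$ with its invariant probability measure. Here $K$ is a compact metrizable group, $H$ is a closed subgroup, and $G$ acts through a homomorphism $G\to K$ with dense image.

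**Proposition 6.** Let $\lambda\in\mathcal L$ have marginals $\mu,\nu$. There are a compact metrizable group $K$ and a continuous map $z\mapsto\lambda_z$ from $K$ to $J(\mu,\nu)$ such that
$$\lambda_e=\lambda,\qquad\int_K\lambda_z\,dz=\mu\otimes\nu,\qquad\lambda_z\in\mathcal L\ \text{ for Haar-almost every }z .$$

*Proof.* **Symmetry of (1).** Let $Tf=\mathbb E_\lambda[f(X)\mid Y]$. Both $T$ and $T^*$ commute with $G$, so they map finite-dimensional invariant subspaces to subspaces of the same kind. Hence $T\Pi_\mu=\Pi_\nu T$. Condition (1) says $T=T\Pi_\mu$, and it follows that $T^*=T^*\Pi_\nu$. Thus $X$ and $Y$ are also conditionally independent given $\mathcal K_\nu$.

Put $\mathcal K=\mathcal K_\mu\vee\mathcal K_\nu$. The two conditional independences imply that $X$ and $Y$ are conditionally independent given $\mathcal K$, and that
$$\mathbb E[f(X)\mid\mathcal K]=\Pi_\mu f(X),\qquad\mathbb E[g(Y)\mid\mathcal K]=\Pi_\nu g(Y).$$

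**The family.** The factor $\mathcal K$ is contained in the Kronecker factor of $\lambda$. So Mackey's theorem applies, and $\mathcal K$ is generated by an equivariant map to some $K/H$. Given $(X,Y)$, choose $k$ uniformly in the corresponding coset. Then $k$ is Haar distributed, and the law of $(k,X,Y)$ is $G$-invariant.

Let $\mu_k,\nu_k$ be the conditional laws of $X,Y$ given $k$. Conditioning $(X,Y)$ on $k$ is the same as conditioning on $\mathcal K$. Therefore
$$\lambda=\int\mu_k\otimes\nu_k\,dk,\qquad\mu_k(f)=\Pi_\mu f(X),\qquad\nu_k(g)=\Pi_\nu g(Y)\quad\text{a.s.}\tag{4}$$
Invariance gives $\gamma_*\mu_k=\mu_{\gamma k}$ and $\gamma_*\nu_k=\nu_{\gamma k}$ for almost every $k$. Define
$$\lambda_z=\int_K\mu_k\otimes\nu_{kz}\,dk .$$
Haar measure is invariant on both sides. Hence $\lambda_z\in J(\mu,\nu)$ and $\int\lambda_z\,dz=\mu\otimes\nu$. The map $z\mapsto\lambda_z(f\otimes g)=\int\mu_k(f)\nu_{kz}(g)\,dk$ is continuous, because translation is continuous in $L^2(K)$.

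**Ergodicity.** Draw $k,z$ independently from Haar measure, and then draw $(X',Y')\sim\mu_k\otimes\nu_{kz}$. Then $(X',Y')\sim\mu\otimes\nu$. Also, $(k,X')$ has the law of $(k,X)$, and $(kz,Y')$ has the law of $(k,Y)$. Use Lemma 2 in each coordinate, and then (4). Almost surely,
$$A_n(f\otimes g)(X',Y')=\sum_\gamma w_n(\gamma)\,\mu_{\gamma k}(f)\,\nu_{\gamma kz}(g)+o(1).$$
The image of $G$ is dense in $K$, so $G$ acts ergodically on $K$. By Lemma 1, the right side tends to $\lambda_z(f\otimes g)$.

By Fubini's theorem, for almost every $z$ the averages $A_n(f\otimes g)$ converge $\lambda_z$-almost surely to a constant, for all $(f,g)\in\mathcal F_X\times\mathcal F_Y$. These products span a dense subspace of $L^2(\lambda_z)$, so $\lambda_z$ is ergodic. By Lemma 5, almost every $\lambda_z$ lies in $\mathcal L$. ∎

*Proof of Theorem 2.* Failure of (1) is an open condition in $J(\mu,\nu)$. So by Theorem 1, every $\lambda\in\mathcal D$ is locally detectable.

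Conversely, let $\lambda\in\mathcal L$ and let $U$ be an open neighbourhood of it. The set $\{z:\lambda_z\in U\}$ is open and nonempty, so it has Haar measure $c>0$. If a test has power tending to one on $U\cap\mathcal E$, Fatou's lemma gives
$$\liminf_N(\mu\otimes\nu)(\varphi_N)=\liminf_N\int\lambda_z(\varphi_N)\,dz\ge c .$$
So no such test has level $\alpha<c$.

Finally, suppose $\lambda\in\mathcal L$ and $\mu\otimes\nu$ is ergodic. Ergodic laws are extreme, so $\lambda_z=\mu\otimes\nu$ for almost every $z$. By continuity, $\lambda=\lambda_e=\mu\otimes\nu$. ∎

## 6. The dichotomy for groups: proof of Theorem 3

Clearly (iii) implies (i) and (ii).

### 6.1 (iv) implies (iii)

If $G$ is minimally almost periodic, every ergodic law has trivial Kronecker factor. Then $\mathcal L=\mathcal I$, and Theorem 1 applies.

Suppose $G$ has property (T), and put $PF=|Q|^{-1}\sum_{\gamma\in Q}(F+F\circ\gamma)/2$. In an ergodic action, let $F$ have mean zero and norm one. By the parallelogram law, some $\gamma\in Q$ has $\|(F+F\circ\gamma)/2\|_2^2\le1-\kappa^2/4$. So there is $\rho\in(0,1)$ such that, in every ergodic action,
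$$\|P^nF-\mathbb EF\|_2\le\rho^n\quad\text{whenever }|F|\le1 .$$

Define $\tilde d_n$ like $d_n$, with $P^n$ in place of $A_n$. The errors are summable, so $\tilde d_n\to d(\lambda)$ almost surely on $\mathcal E$. On $\mathcal I$ we have $\mathbb E\tilde d_n\le3\rho^n$.

Reject at step $n$ if $\tilde d_n>3\rho^nn(n+1)/\alpha$. In window $W_N$, use the largest $n\le N$ for which steps $1,\dots,n$ are observable, and accept if there is none. On $\mathcal I$, step $n$ rejects with probability at most $\alpha/(n(n+1))$. These bounds sum to $\alpha$, and by Borel–Cantelli only finitely many steps reject. On $\mathcal E\setminus\mathcal I$, the threshold tends to zero while $d(\lambda)>0$. This proves (iii).

### 6.2 If (iv) fails, so do (i) and (ii)

It suffices to consider $\{0,1\}$-valued fields. Let $\mathcal M$ be the compact metrizable space of stationary laws on $\{0,1\}^G$, and let $\mathcal W\subset\mathcal M$ be the weakly mixing laws.

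**Step 1: $\mathcal W$ is a dense $G_\delta$.** Ergodic laws, being the extreme points of a compact metrizable convex set, form a $G_\delta$. Hence so does $\mathcal W=\{\mu:\mu\otimes\mu\text{ is ergodic}\}$.

For density we use the theorem of **Kerr and Pichot** [12]: if $G$ does not have property (T), the weakly mixing actions are dense among the measure-preserving actions on a standard nonatomic probability space. Here $a_n\to a$ means $\mathbb P(a_n(\gamma)E\,\triangle\,a(\gamma)E)\to0$ for all $\gamma$ and $E$.

Given $\mu\in\mathcal M$, let $a$ be the action on $(\{0,1\}^G\times[0,1],\mu\otimes\mathrm{Leb})$ that shifts the first coordinate. Put $\chi(x,t)=x(e)$, and take weakly mixing $a_n\to a$. The fields $(\chi\circ a_n(h))_{h\in G}$ are weakly mixing, and their laws tend to $\mu$.

**Step 2: pairs of ergodic laws with nonergodic product are dense in $\mathcal M^2$.** Let $\pi$ be a nontrivial finite-dimensional unitary representation and put $K=\overline{\pi(G)}$. Fix a continuous nonconstant $u:K\to[0,1]$.

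Take $\mu_0,\nu_0\in\mathcal W$ and $\varepsilon\in(0,1)$. Draw $\xi\sim\mu_0$ and an independent Haar element $k$. Independently at each site $h$, let $X(h)=\xi(h)$ with probability $1-\varepsilon$. Otherwise let $X(h)$ be a fresh Bernoulli variable with mean $u(\pi(h)k)$. Construct $Y$ independently in the same way, from $\nu_0$ and a Haar element $k'$.

Each field is a factor of the product of a weakly mixing action, a Bernoulli action, and the ergodic action on $K$. So their laws $\mu,\nu$ are ergodic. They tend to $\mu_0,\nu_0$ as $\varepsilon\to0$.

The variable $z=k^{-1}k'$ is invariant. With $F=X(e)Y(e)$, for every $n$ we have
$$\mathbb E[A_nF\mid z]=\mathbb E[F\mid z]=\text{const}+\varepsilon^2\int_Ku(t)u(tz)\,dt .$$
The integral is continuous in $z$. It equals $\int u^2$ at $z=e$, and its mean is $(\int u)^2<\int u^2$. So it is not almost surely constant. Hence $A_nF$ does not converge in $L^1$ to a constant, and $\mu\otimes\nu$ is not ergodic.

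**Step 3: Baire's theorem.** Suppose a test has power tending to one on $\mathcal L\setminus\mathcal I$. Let $(\mu,\nu)$ be a pair from Step 2. Since $\mu$ and $\nu$ are ergodic, almost every ergodic component of $\mu\otimes\nu$ has marginals $\mu,\nu$. Such a component differs from the nonergodic law $\mu\otimes\nu$, so it is dependent. By Lemma 5, almost every component lies in $\mathcal L\setminus\mathcal I$. Hence $(\mu\otimes\nu)(\varphi_N)\to1$.

It follows that the open sets
$$O_j=\{(\mu,\nu)\in\mathcal M^2:(\mu\otimes\nu)(\varphi_N)>1-1/j\text{ for some }N\ge j\}$$
are dense. By Baire's theorem, some $(\mu,\nu)\in\mathcal W^2$ lies in all of them. Then $\mu\otimes\nu\in\mathcal I$ and $\limsup_N(\mu\otimes\nu)(\varphi_N)=1$. This rules out both (i) and (ii). ∎

**Remark.** The null $\mu\otimes\nu$ in Theorem 2 may be nonergodic. For finite alphabets and groups without property (T), including $\mathbb Z$, this makes no difference. Step 1 works for any finite alphabet, so by continuity a test of level $\alpha$ on $\mathcal I$ has level $\alpha$ on every product of stationary laws.

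## 7. The rate: proof of Theorem 4

**(a)** The process $X$ is weakly mixing, so $\mu\otimes\nu$ is ergodic, and $\lambda\in\mathcal D$ by Theorem 2. Fix $i$ as in (3). Put $c=\mu(f_i)$, so that $|c|<\theta_i$. Let $Z_t$ be the value of $f_i-c$ at the $t$-th shift of $X$.

Put $s=\lfloor N/3\rfloor$, and let $M^0$ be the matrix $M_{s,s}$ built from $f_i-c$. Then
$$\mathbb E\|M^0\|_{\rm HS}^2=s^{-4}\sum_{0\le h,h',t,t'<s}\mathbb E\big[Z_{h+t}Z_{h+t'}Z_{h'+t}Z_{h'+t'}\big].$$
The smallest of the four indices is at distance at least $\ell=\min(|h-h'|,|t-t'|)$ from the other three. The $Z_t$ are bounded, centred, local functions of $X$. By the covariance inequality for strong mixing, each term is at most $\beta(\ell)$ in absolute value, for a fixed summable sequence $\beta$. At most $8s^3$ quadruples have a given $\ell$. Hence $\mathbb E\|M^0\|_{\rm HS}^2=O(1/s)$.

The quantity $\sqrt{\tau_r}=\max_P(\sum_\gamma w_s(\gamma)\|Pa_\gamma\|^2)^{1/2}$ is a seminorm of the blocks $(a_\gamma)$. Therefore
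$$\sqrt{\tau_r(M^i_{s,s})}\le|c|+\big(r\|M^0\|_{\rm HS}^2\big)^{1/4}.$$

Fix $B\ge1$ and put $j=\lfloor\log_2(s/B)\rfloor$, with $N$ large. In trial $(i,j)$ we have $r=O(s/B)$. By Markov's inequality, (2) holds at $(s,s)$ with probability $1-O(1/B)$, where the constant depends only on $\lambda$ and $i$. On this event the trial has stopped by stage $s$.

Since $j\to\infty$, Lemma 1 and (3) show that the probability of stopping without success tends to zero. So with probability at least $1-O(1/B)-o(1)$, we have $p_N\le2^{1-j}\le4B/s$.

**(b)** Fix words $x,y$ of length $N$. Extend them periodically and give them independent uniform phases. This is an independent stationary pair. Let $\sigma$ denote cyclic rotation. Keeping only the outcomes with equal phases, validity gives
$$N^{-2}\sum_{t=0}^{N-1}\mathbf 1\{\tilde p_N(\sigma^tx,\sigma^ty)\le\alpha\}\le\alpha .$$
Integrate over an i.i.d. sample $(x,y)$, whose law is invariant under simultaneous rotation. This yields $N^{-1}\mathbb P(\tilde p_N\le\alpha)\le\alpha$. ∎

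## 8. Two applications

Ryabko [4] gave a strongly consistent algorithm for splitting stationary ergodic processes into mutually independent clusters when the number of clusters is known. Under weak mixing, that number is not needed.

**Corollary 7.** For jointly weakly mixing fields $X^1,\dots,X^q$, there is an estimator that almost surely eventually equals the finest partition of $\{1,\dots,q\}$ into mutually independent clusters.

*Proof.* Apply Theorem 1(c) to each bipartition. Both sides are weakly mixing, so by Theorem 2 their joint law lies in $\mathcal I\cup\mathcal D$. Almost surely, the accepted bipartitions are eventually exactly the independent ones.

Output their common refinement. Its blocks are mutually independent, as one sees by factorizing the law along one bipartition after another. It refines every partition into mutually independent blocks, since each block of such a partition is independent of its complement. ∎

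Random shifts have been used to test independence of spatial point patterns since Lotwick and Silverman [13]. Theorem 1 gives a valid and consistent test in that setting too.

**Corollary 8.** Theorem 1 holds for pairs of locally finite point processes, or of continuous random fields, on $\mathbb R^d$, observed in the ball of radius $N$. Here stationarity, ergodicity and phase-locking refer to the translations of $\mathbb R^d$.

*Proof.* Take $G=\mathbb Q^d$. Let $X(q)$ and $Y(q)$ be the recentred restrictions of the two processes to the open unit ball around $q$. These fields determine the processes. Choose finite sets $W_N\uparrow\mathbb Q^d$ with $W_N$ inside the ball of radius $N-1$.

The translation representation on $L^2$ is strongly continuous. So $\mathbb Q^d$ and $\mathbb R^d$ have the same invariant vectors and the same finite-dimensional invariant subspaces. Ergodicity and phase-locking therefore agree for the two groups, and Theorem 1 applies. ∎
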